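\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Ass}{Assumption}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Fact}{Fact}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Alg}{Algorithm}
\newtheorem{Def}{Definition}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\title{On the Exact Acceleration of Unmodified Momentum SGD\\ for Distributed Non-Convex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Momentum SGD is observed to profit from more parallel workers than SGD does. Yet on general non-convex problems, the known guarantees for the method as it is implemented, with a constant learning rate and momentum coefficient, only match those of SGD. Faster rates have required changes to the method, such as triggered restarts, clipping or randomization. This paper proves that the unmodified method accelerates, and determines by how much. If the objective has a Lipschitz gradient and Hessian, then Polyak's and Nesterov's momentum SGD on $N$ workers make a moving average of their iterates $\epsilon$-stationary in $O(\epsilon^{-15/8}+\epsilon^{-7/2}/N)$ iterations. This is optimal, up to an absolute constant, among all methods whose steps are nonnegative combinations of past negative gradients with weights fixed in advance. Without momentum, every learning rate schedule needs $\Omega(\epsilon^{-2})$ iterations. Thus momentum extends the range of linear speedup by a polynomial factor, while no fixed schedule reaches the $\epsilon^{-7/4}$ complexity of triggered restarts. The analysis also covers local steps and decentralized communication.
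\end{abstract}

\section{Introduction}

Suppose that $N$ workers cooperate to solve
\begin{align}
\min_{x\in\R^m}\quad f(x)=\frac1N\sum_{i=1}^N f_i(x), \label{eq:prob}
\end{align}
where each $f_i$ is smooth and possibly non-convex, and worker $i$ can sample unbiased stochastic gradients of $f_i$. The goal is an $\epsilon$-stationary point, that is, a point with $\norm{\nabla f(x)}\le\epsilon$.

A standard method for \eqref{eq:prob} is SGD with Polyak's momentum \cite{Polyak} or Nesterov's momentum \cite{Nesterov}. Yu, Jin and Yang \cite{YJY} proved that both versions have a linear speedup: they need $O(\epsilon^{-2}+\epsilon^{-4}/N)$ iterations, even when many communication rounds are skipped. This is also the bound for SGD, so it shows that momentum does no harm. Experiments suggest more. With momentum, the linear speedup persists up to larger batch sizes \cite{Shallue}. Quadratic models explain this effect \cite{NQM}. For general non-convex objectives with only a Lipschitz gradient it cannot be proven, because SGD is already optimal there \cite{CDHS,ACDFSW}.

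Acceleration becomes possible when the Hessian is also Lipschitz. With exact gradients, $\tilde O(\epsilon^{-7/4})$ iterations suffice if momentum is combined with negative curvature steps \cite{Guilty,JNJ}. Restarts triggered by the observed trajectory remove the logarithm \cite{LiLin,MT}. With stochastic gradients, about $\epsilon^{-7/2}$ samples suffice \cite{FLZ,CM}, and methods with clipped, optimistic updates obtain both rates \cite{CMO,PJM}. Recent work avoids restarts by randomizing the momentum parameters \cite{Hermant} or by designing new dynamics \cite{US}. None of these results covers the constant-parameter iteration.

The closest work is by Okamura, Marumo and Takeda \cite{OMT}. They showed that an average along the heavy ball \emph{differential equation} is $\epsilon$-stationary after time $O(\epsilon^{-7/4})$. Their result does not cover the discrete method, and there is reason for caution: the discrete heavy ball method can cycle, and it does not attain the accelerated rate on smooth strongly convex functions \cite{LRP,GTD}. This leaves the following question. \emph{Is momentum SGD itself faster than SGD on non-convex problems, and if so, what is its rate?}

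\begin{table}[t]
\centering\small
\caption{Iterations needed to reach an $\epsilon$-stationary point. All rows but the first assume a Lipschitz Hessian.}
\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
Reference & Method & Iterations\\
\midrule
\cite{YJY} & unmodified momentum SGD & $O(\epsilon^{-2}+\epsilon^{-4}/N)$\\
\cite{LiLin,MT} & triggered restarts, exact gradients & $O(\epsilon^{-7/4})$\\
\cite{PJM} & clipped optimistic updates & $O(\epsilon^{-7/4}+\epsilon^{-7/2}/N)$\\
\midrule
This paper & unmodified momentum SGD & $O(\epsilon^{-15/8}+\epsilon^{-7/2}/N)$\\
This paper & every prescheduled momentum method & $\Omega(\epsilon^{-15/8}+\epsilon^{-7/2}/N)$\\
This paper & no momentum, every schedule & $\Omega(\epsilon^{-2})$\\
\bottomrule
\end{tabular}
\end{table}

\medskip\noindent{\bf Contributions:} This paper answers both parts of the question. See Table \ref{tab}.
\begin{itemize}
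\item With constant parameters and no safeguard, both versions of momentum SGD need $O(\epsilon^{-15/8}+\epsilon^{-7/2}/N)$ iterations (Theorem \ref{thm:upper} and Corollary \ref{cor:rate}). The noise only needs a bounded variance. The output is an exponential moving average of the iterates, which is never fed back into the method. To our knowledge, this is the first bound below $\epsilon^{-2}$ for either constant-parameter method on this class, even with exact gradients.
\item The exponent $15/8$ cannot be improved by any schedule of learning rates and momentum coefficients, by restarts at fixed times, or by adding momentum buffers (Theorem \ref{thm:lower}). The term $\epsilon^{-7/2}/N$ was already known to be necessary \cite{ACDFSS}. Hence Polyak's method is optimal in this class (Corollary \ref{cor:exact}).
\item Without momentum, no learning rate schedule improves on $\epsilon^{-2}$ (Theorem \ref{thm:gd}). Linear speedup therefore holds up to $N\asymp\epsilon^{-13/8}$ workers with momentum, and at most up to $N\asymp\epsilon^{-3/2}$ without it.
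\item The same iteration count is attained with fewer communication rounds (Corollary \ref{cor:comm}). The analysis also applies to decentralized communication (Theorem \ref{thm:dec}).
\end{itemize}

\section{Acceleration of Parallel SGD with Momentum}

\subsection{Preliminary}

All workers start from the same point $x^{(0)}$. At time $t$, worker $i$ holds $x_i^{(t)}$ and samples a stochastic gradient $g_i^{(t)}$. We write $\E_t$ for expectation conditional on all gradients sampled before time $t$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{Ass}\label{ass}
There are $L,\Delta,\rho>0$ and $\sigma,\kappa\ge0$ with the following properties.
\begin{enumerate}
\item {\bf Smoothness:} Each $\nabla f_i$ is $L$-Lipschitz, and $f(x^{(0)})-\inf f\le\Delta$.
\item {\bf Bounded variances:} Given the past, $g_1^{(t)},\dots,g_N^{(t)}$ are independent, with $\E_t\, g_i^{(t)}=\nabla f_i(x_i^{(t)})$ and $\E_t\norm{g_i^{(t)}-\nabla f_i(x_i^{(t)})}^2\le\sigma^2$. Moreover, $\frac1N\sum_i\norm{\nabla f_i(x)-\nabla f(x)}^2\le\kappa^2$ for all $x$.
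\item {\bf Lipschitz Hessian:} $\nabla^2 f$ is $\rho$-Lipschitz in the operator norm.
\end{enumerate}
\end{Ass}

The first two parts are the setting of \cite{YJY}. The third concerns only the average $f$. We use it through two standard inequalities, which also underlie the restarted method of \cite{MT}.

\begin{Lem}\label{lm:hess}
Under Assumption \ref{ass}, for all $x,y$,
\begin{align}
f(y)-f(x)\le\tfrac12\ip{\nabla f(x)+\nabla f(y)}{y-x}+\tfrac{\rho}{12}\norm{y-x}^3. \label{eq:trap}
\end{align}
For every finitely supported probability measure $\pi$ with mean $\mu$,
\begin{align}
\Big\Vert\nabla f(\mu)-\int\nabla f\,d\pi\Big\Vert\le\frac\rho2\int\norm{x-\mu}^2\,d\pi(x). \label{eq:jensen}
\end{align}
\end{Lem}
\begin{proof} See Supplement \ref{sec:pf-hess}. \end{proof}

\subsection{Parallel SGD with Momentum}

We analyze Algorithm 1 of \cite{YJY} without changing its updates. For $I=1$ it is ordinary mini-batch momentum SGD.

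\begin{Alg}\label{alg}
Fix a learning rate $\gamma>0$, a momentum coefficient $\beta\in[0,1)$ and a synchronization interval $I\ge1$. Set $x_i^{(0)}=x^{(0)}$ and $u_i^{(0)}=0$. For $t=1,\dots,T$:
\begin{enumerate}
\item Worker $i$ sets $u_i^{(t)}=\beta u_i^{(t-1)}+g_i^{(t-1)}$ and then
\begin{align*}
\text{Option I (Polyak):}\quad &x_i^{(t)}=x_i^{(t-1)}-\gamma u_i^{(t)},\\
\text{Option II (Nesterov):}\quad &x_i^{(t)}=x_i^{(t-1)}-\gamma\big(\beta u_i^{(t)}+g_i^{(t-1)}\big).
\end{align*}
\item If $I$ divides $t$, then all $x_i^{(t)}$ and all $u_i^{(t)}$ are replaced by their averages over the workers.
\end{enumerate}
\end{Alg}

Write $\theta=1-\beta$ and $\bar x^{(t)}=\frac1N\sum_i x_i^{(t)}$. We measure stationarity at the moving average
\begin{align}
\hat x^{(t)}=\beta\hat x^{(t-1)}+\theta\bar x^{(t)},\qquad \hat x^{(-1)}=x^{(0)}. \label{eq:ema}
\end{align}
This is a discrete counterpart of the average in \cite{OMT}. Each worker can keep a moving average of its own iterates, so one extra communication round produces $\hat x^{(t)}$ for any chosen $t$.

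Skipping communication affects $\bar x^{(t)}$ through the bias
\[
b^{(t)}=\frac1N\sum_{i=1}^N\nabla f_i(x_i^{(t)})-\nabla f(\bar x^{(t)}),\qquad B=\max_{0\le t<T}\big(\E\norm{b^{(t)}}^2\big)^{1/2}.
\]
If $I=1$, then $B=0$. Acceleration will require $\beta$ close to $1$, so for $I>1$ we need a bound on $B$ with no factor $1/(1-\beta)$.

\begin{Lem}\label{lm:drift}
Under Assumption \ref{ass}, if $\gamma LI^2\le\frac12$, then both options of Algorithm \ref{alg} satisfy
\[
B\le 2\gamma L\big(I^{3/2}\sigma+I^2\kappa\big).
\]
If in addition $\kappa=0$ and $\E_t\norm{g_i^{(t)}-\nabla f_i(x_i^{(t)})}^4\le\sigma^4$, then $B\le18\rho\gamma^2I^3\sigma^2$.
\end{Lem}
\begin{proof} See Supplement \ref{sec:pf-drift}. \end{proof}

\subsection{Performance Analysis}

In continuous time, friction steadily removes energy from the heavy ball. The discrete method sees the gradient only at its iterates, and by \eqref{eq:trap} a step of length $v$ can create spurious energy of order $\rho v^3$. Friction removes about $\theta v^2/\gamma$ per step, so it dominates while $v\lesssim\theta/(\gamma\rho)$. Triggered restarts and clipping keep the steps short by force. We use instead that the total energy already limits the step length to about $\sqrt{\gamma\Delta}$. The two estimates sustain each other by induction when $\rho^2\gamma^3\Delta\lesssim\theta^2$. The next theorem makes this precise and includes the energy added by noise and bias.

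\begin{Thm}\label{thm:upper}
Consider problem \eqref{eq:prob} under Assumption \ref{ass}. Let $\delta\in(0,1)$ and
\[
\cE=\Delta+\frac{\gamma T}{\delta}\Big(\frac{\sigma^2}{N}+\frac{B^2}{\theta}\Big).
\]
There are absolute constants $c,C$ such that, if
\begin{align}
\gamma L\le\tfrac19,\qquad \theta T\ge1,\qquad \rho^2\gamma^3\cE\le c\,\theta^2, \label{eq:cond}
\end{align}
then for either option of Algorithm \ref{alg}, with probability at least $1-\delta$,
\[
\frac1T\sum_{t=0}^{T-1}\norm{\nabla f(\hat x^{(t)})}\le C\sqrt{\frac{\theta\cE}{\gamma T}}+C\frac{\rho\gamma\cE}{\theta^3T}+\frac{\sqrt{2L\Delta}}{\theta T}.
\]
\end{Thm}
\begin{proof} See Supplement \ref{sec:pf-upper}. \end{proof}

To choose the parameters, define
\[
J_\epsilon=\frac{\Delta\rho^{1/2}}{\epsilon^{3/2}},\qquad
R_\epsilon=\frac{\Delta L^{1/2}\rho^{1/4}}{\epsilon^{7/4}},\qquad
T_\epsilon=C_0\Big(\frac{\Delta^{5/4}\rho^{5/8}}{\epsilon^{15/8}}+\frac{\Delta L^{1/2}\rho^{1/4}}{\epsilon^{7/4}}+\frac{\Delta\rho^{1/2}\sigma^2}{N\epsilon^{7/2}}\Big),
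\]
where $C_0\ge3$ is a sufficiently large absolute constant. The three terms in parentheses equal $J_\epsilon^{5/4}$, $R_\epsilon$ and $J_\epsilon\sigma^2/(N\epsilon^2)$.

\begin{Cor}[Acceleration with Linear Speedup]\label{cor:rate}
Under Assumption \ref{ass}, let $0<\epsilon\le\min\{(\rho\Delta^2)^{1/3},\rho\Delta/L\}$ and $T\ge T_\epsilon$. Choose
\begin{align}
1-\beta=\frac{J_\epsilon}{T},\qquad \gamma=\frac{(1-\beta)^2}{\sqrt{\rho\epsilon}}. \label{eq:tune}
\end{align}
If $B\le\epsilon$, and in particular if $I=1$, then $\frac1T\sum_{t<T}\norm{\nabla f(\hat x^{(t)})}\le C\epsilon$ with probability at least $0.9$. For an independent uniform index $t\in\{0,\dots,T-1\}$, the point $\hat x^{(t)}$ is $10C\epsilon$-stationary with probability at least $0.8$.
\end{Cor}
\begin{proof}
We have $\theta T=J_\epsilon\ge1$ and $\theta<1$. Substituting \eqref{eq:tune} gives
\begin{align}
\frac{\theta\Delta}{\gamma T}=\epsilon^2,\qquad
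\frac{\rho\gamma\Delta}{\theta^3T}=\epsilon,\qquad
\gamma L=\frac{R_\epsilon^2}{T^2},\qquad
\frac{\rho^2\gamma^3\Delta}{\theta^2}=\frac{J_\epsilon^5}{T^4}. \label{eq:ids}
\end{align}
Take $\delta=0.1$. Since $\theta\sigma^2/N\le\epsilon^2$, the first identity gives $\cE=\Delta\big(1+10(\theta\sigma^2/N+B^2)/\epsilon^2\big)\le21\Delta$. The last two identities then give \eqref{eq:cond}. Finally, $\sqrt{2L\Delta}/J_\epsilon\le\sqrt2\,\epsilon$. Apply Theorem \ref{thm:upper}, and then Markov's inequality for the random index.
\end{proof}

\begin{Cor}[Acceleration with Reduced Communication]\label{cor:comm}
In Corollary \ref{cor:rate}, treat $L,\rho,\Delta,\kappa$ as constants. One can choose $I$ so that $B\le\epsilon$ and the number of communication rounds is as follows.
\begin{itemize}
\item {\bf Case $\kappa=0$:} $O(N^{1/3}\epsilon^{-11/6})$. Under the fourth moment condition of Lemma \ref{lm:drift}, this improves to $O(\epsilon^{-7/4}+N^{1/3}\epsilon^{-3/2})$.
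\item {\bf Case $\kappa\ne0$:} $O(\epsilon^{-9/4}+N^{1/3}\epsilon^{-11/6})$.
\end{itemize}
\end{Cor}
\begin{proof}
Let $R=T/I$. By \eqref{eq:ids}, $\gamma LI^2=(R_\epsilon/R)^2$. Also $\sigma^2/I\le RN\epsilon^2/J_\epsilon$ and $R_\epsilon^4=J_\epsilon^4L^2/(\rho\epsilon)$. For $R\ge2R_\epsilon$, the two bounds of Lemma \ref{lm:drift} become
\[
B\le2\epsilon\Big(\frac{NR_\epsilon^4}{J_\epsilon R^3}\Big)^{1/2}+2\kappa\frac{R_\epsilon^2}{R^2}
\qquad\text{and}\qquad
B\le18\epsilon\frac{NJ_\epsilon^3}{R^3}.
\]
In each case $B\le\epsilon$ once $R$ is at least a threshold $R^*$ of the stated order. Take $I=\max\{1,\lfloor T/R^*\rfloor\}$. Then $R\le2R^*$, and either $R\ge R^*$ or $I=1$.
\end{proof}

\begin{Rem}
In terms of $\epsilon$, the round counts of \cite{YJY} are $O(N\epsilon^{-2})$ for $\kappa=0$ and $O(\epsilon^{-3})$ for $\kappa\neq0$. They do not require a Lipschitz Hessian. We do not claim that the round counts in Corollary \ref{cor:comm} are optimal.
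\end{Rem}

\section{Matching Lower Bounds}

The exponent $15/8$ comes from the last condition in \eqref{eq:cond}. This section shows that it cannot be improved, even with much more freedom in the choice of parameters.

\begin{Def}\label{def}
A \emph{prescheduled momentum method} is an iteration
\begin{align}
x^{(t+1)}=x^{(t)}-\sum_{s=0}^{t}w_{t,s}\,\bar g^{(s)},\qquad 0\le t<T, \label{eq:class}
\end{align}
where $\bar g^{(s)}$ is the average of the workers' stochastic gradients at $x^{(s)}$. The weights $w_{t,s}\ge0$ are deterministic and fixed before the run. They may depend on $T$, $N$, $\epsilon$ and the constants in Assumption \ref{ass}. The output may be any point of $x^{(0)}+\mathrm{span}\{\bar g^{(0)},\dots,\bar g^{(T-1)}\}$, selected by any rule.
\end{Def}

Option I has $w_{t,s}=\gamma\beta^{t-s}$, and Option II has $w_{t,s}=\gamma\beta^{t-s+1}+\gamma\mathbf 1\{s=t\}$. The class also contains both options with arbitrary schedules $\gamma_t,\beta_t\ge0$, with buffers cleared at fixed times, and with nonnegative combinations of several buffers. It is a subclass of the fixed-step, or oblivious, methods studied in convex optimization \cite{DT,AS}.

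The next two theorems use $f_i=f$ and exact gradients. All workers then follow the same path, so Theorem \ref{thm:lower} also applies to Algorithm \ref{alg} for every $I$.

\begin{Thm}\label{thm:lower}
Let $L,\rho,\Delta>0$ and $T\ge\max\{1,(\rho^2\Delta/L^3)^5\}$. For every prescheduled momentum method there is an instance on $\R^{T+2}$ that satisfies Assumption \ref{ass} with $\sigma=\kappa=0$ and on which every possible output $x$ has
\[
\norm{\nabla f(x)}\ge c\,(\rho\Delta^2)^{1/3}\,T^{-8/15}.
\]
\end{Thm}
\begin{proof} See Supplement \ref{sec:pf-lower}. \end{proof}

Each coordinate of the hard function is a hill. The method starts so close to the summits that the coordinates roll down one after another, at times that can be computed from the weights. Sequences of saddle points were used to slow down gradient descent in \cite{Du}. The new step here is to choose the size of each hill from the schedule.

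A hill that the method crosses in many steps is made small, and there can be only a few of these. A hill that it crosses in few steps is made large. The iterates on it are then far apart, and the function can climb between them without changing any gradient that the method sees. The method leaves such a hill at the height of the summit, so large hills can be repeated without using up the gap $\Delta$.

\begin{Thm}\label{thm:gd}
Let $L,\rho,\Delta>0$ and $T\ge1$. Suppose that $w_{t,s}=0$ for $s<t$, so that \eqref{eq:class} is SGD with an arbitrary learning rate schedule. There is an instance on $\R^2$ that satisfies Assumption \ref{ass} with $\sigma=\kappa=0$ and on which every possible output $x$ has
\[
\norm{\nabla f(x)}\ge c\min\big\{\sqrt{L\Delta},\,(\rho\Delta^2)^{1/3}\big\}\,T^{-1/2}.
\]
\end{Thm}
\begin{proof} See Supplement \ref{sec:pf-gd}. \end{proof}

Examples on which steepest descent needs nearly $\epsilon^{-2}$ iterations go back to \cite{CGT}. Theorem \ref{thm:gd} also covers averaged outputs and schedules with very long steps, which do accelerate in the convex case \cite{AP}.

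\begin{Cor}[Exact Iteration Complexity]\label{cor:exact}
Let $T^*(\epsilon)$ be the least $T$ for which some prescheduled momentum method returns an $\epsilon$-stationary point with probability at least $2/3$ on every instance of Assumption \ref{ass}. There is $\epsilon_0=\epsilon_0(L,\rho,\Delta)>0$ such that, for all $\epsilon\le\epsilon_0$ and all $N,\sigma,\kappa$,
\[
T^*(\epsilon)=\Theta\Big(\frac{\Delta^{5/4}\rho^{5/8}}{\epsilon^{15/8}}+\frac{\Delta\rho^{1/2}\sigma^2}{N\epsilon^{7/2}}\Big),
\]
with absolute constants. Both options of Algorithm \ref{alg} with $I=1$ attain this bound.
\end{Cor}
\begin{proof} See Supplement \ref{sec:pf-exact}. \end{proof}

\begin{Rem}
Fix the problem constants, with $\sigma>0$. By Corollary \ref{cor:exact}, momentum SGD keeps the optimal sample count $NT=O(\epsilon^{-7/2})$ exactly when $N=O(\epsilon^{-13/8})$. By Theorem \ref{thm:gd}, SGD without momentum can do so only when $N=O(\epsilon^{-3/2})$. The benefit of momentum is thus a larger useful number of workers, in qualitative agreement with \cite{Shallue}.
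\end{Rem}

\section{Extension: Decentralized Communication}

Let $W\in\R^{N\times N}$ be symmetric and doubly stochastic, with eigenvalues $1=\lambda_1\ge\dots\ge\lambda_N$ and spectral gap $p=1-\max\{|\lambda_2|,|\lambda_N|\}>0$. The decentralized method of \cite{YJY} is as follows.

\begin{Alg}\label{alg:dec}
Run Algorithm \ref{alg} with its second step replaced, at every $t$, by the simultaneous updates $x_i^{(t)}\leftarrow\sum_jW_{ji}x_j^{(t)}$ and $u_i^{(t)}\leftarrow\sum_jW_{ji}u_j^{(t)}$.
\end{Alg}

\begin{Thm}\label{thm:dec}
Under Assumption \ref{ass}, let $\epsilon$ be as in Corollary \ref{cor:rate} and let
\[
T\ge T_\epsilon+\frac{2R_\epsilon}{p}\sqrt{1+\frac{\sigma\sqrt p+\kappa}{\epsilon}}.
\]
With the parameters \eqref{eq:tune}, the conclusions of Corollary \ref{cor:rate} hold for both options of Algorithm \ref{alg:dec}.
\end{Thm}
\begin{proof}
The proof of Theorem \ref{thm:upper} uses only the recursions for the averages over workers, and mixing with $W$ preserves these averages. Supplement \ref{sec:pf-drift} proves Lemma \ref{lm:drift} for Algorithm \ref{alg:dec} with $I=1/p$. By \eqref{eq:ids},
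\[
\frac{\gamma L}{p^2}\le\frac14\cdot\frac{\epsilon}{\epsilon+\sigma\sqrt p+\kappa}.
\]
Hence the lemma applies and gives $B\le2\gamma Lp^{-2}(\sigma\sqrt p+\kappa)\le\epsilon$.
\end{proof}

\section{Conclusion}

On non-convex objectives with a Lipschitz gradient and Hessian, unmodified momentum SGD with an averaged output has iteration complexity $\Theta(\epsilon^{-15/8}+\epsilon^{-7/2}/N)$. No prescheduled momentum method does better, and no schedule without momentum does as well when $N$ is large. The upper bound requires $\gamma$ and $\beta$ to be tuned to the problem constants and the accuracy. The lower bound of Theorem \ref{thm:lower} relies on predicting the trajectory exactly, so it does not cover random weights. Whether it extends to deterministic weights of both signs remains open.

\section{Supplement}

\subsection{Proof of Lemma \ref{lm:hess}}\label{sec:pf-hess}

Let $d=y-x$ and $\varphi(s)=\ip{\nabla f(x+sd)}{d}$. The derivative $\varphi'$ is $\rho\norm d^3$-Lipschitz. Integration by parts gives
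\[
\int_0^1\varphi(s)\,ds-\frac{\varphi(0)+\varphi(1)}2=-\frac12\int_0^1s(1-s)\varphi''(s)\,ds\le\frac\rho{12}\norm d^3,
\]
which is \eqref{eq:trap}. For \eqref{eq:jensen}, the vector $\nabla f(x)-\nabla f(\mu)-\nabla^2f(\mu)(x-\mu)$ has norm at most $\frac\rho2\norm{x-\mu}^2$. Integrate it against $\pi$ and note that the linear term has mean zero. \qed

\subsection{Proof of Lemma \ref{lm:drift}}\label{sec:pf-drift}

We treat both algorithms, with $I=1/p$ for Algorithm \ref{alg:dec}. Let $X_t$ and $G_t$ be the $m\times N$ matrices with columns $x_i^{(t)}$ and $g_i^{(t)}$. Let $\Pi=\mathrm{Id}-\frac1N\mathbf 1\mathbf 1^{\mathsf T}$. Set $c_j=\sum_{l=0}^{j-1}\beta^l$ for Option I and $c_j=\sum_{l=0}^{j}\beta^l$ for Option II, so that $c_j\le j+1$. Unrolling the updates gives
\[
X_t\Pi=-\gamma\sum_{s<t}G_s\Pi A_{t,s},
\]
with deterministic matrices $A_{t,s}$ as follows.
\begin{itemize}
\item In Algorithm \ref{alg}, let $t_0\le t$ be the last multiple of $I$. The workers have equal iterates and equal buffers at time $t_0$. Thus $A_{t,s}=c_{t-s}\Pi$ for $t_0\le s<t$, and $A_{t,s}=0$ otherwise.
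\item In Algorithm \ref{alg:dec}, $A_{t,s}=c_{t-s}W^{t-s}\Pi$. Its operator norm is at most $(j+1)(1-p)^j$, where $j=t-s$.
\end{itemize}
In both cases $\max_s\norm{A_{t,s}}\le I$ and $\sum_s\norm{A_{t,s}}\le I^2$. Hence $\sum_s\norm{A_{t,s}}^2\le I^3$.

For $q\in\{2,4\}$, write $|Z|_q=N^{-1/2}(\E\norm Z_F^q)^{1/q}$. The case $q=4$ is used only under the fourth moment condition. Split $G_s=H_s+\Xi_s$, where $H_s$ has columns $\nabla f_i(x_i^{(s)})$. Comparing these columns with $\nabla f_i(\bar x^{(s)})$ gives $|H_s\Pi|_q\le\kappa+L|X_s\Pi|_q$. The $\Xi_s$ are martingale differences with $|\Xi_s|_q\le\sigma$.

Martingale differences $Y_s$ in a Hilbert space satisfy $|\sum_sY_s|_q\le(q-1)(\sum_s|Y_s|_q^2)^{1/2}$. This is orthogonality for $q=2$, and follows from Burkholder's inequality \cite{Burk} and the triangle inequality for $q=4$. Therefore
\[
|X_t\Pi|_q\le\gamma(q-1)\sigma I^{3/2}+\gamma I^2\Big(\kappa+L\max_{s<t}|X_s\Pi|_q\Big).
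\]
Since $X_0\Pi=0$ and $\gamma LI^2\le\frac12$, induction gives $|X_t\Pi|_q\le2\gamma\big((q-1)\sigma I^{3/2}+\kappa I^2\big)$.

By smoothness, $(\E\norm{b^{(t)}}^2)^{1/2}\le L|X_t\Pi|_2$, which proves the first bound. If $\kappa=0$, then $\nabla f_i=\nabla f$, and \eqref{eq:jensen} gives $(\E\norm{b^{(t)}}^2)^{1/2}\le\frac\rho2|X_t\Pi|_4^2$. This proves the second bound. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pf-upper}

Write $x_t=\bar x^{(t)}$, $\hat x_t=\hat x^{(t)}$, $b_t=b^{(t)}$, $g_t=\frac1N\sum_ig_i^{(t)}$ and $v_t=-\frac\gamma N\sum_iu_i^{(t)}$. Then
\[
g_t=\nabla f(x_t)+e_t,\qquad e_t=b_t+\xi_t,\qquad \E_t\,\xi_t=0,\qquad \E_t\norm{\xi_t}^2\le\sigma^2/N.
\]
Let $\nu=0$ for Option I and $\nu=\beta$ for Option II. Communication preserves averages, so
\begin{align}
v_{t+1}=\beta v_t-\gamma g_t,\qquad d_{t+1}:=x_{t+1}-x_t=v_{t+1}+\nu(v_{t+1}-v_t). \label{eq:rec}
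\end{align}
Set $v_{-1}=v_0=d_0=0$, and define
\[
a_t=v_{t+1}-v_t,\qquad s_t=v_{t+1}+v_t,\qquad m_t=d_t+d_{t+1}.
\]
Thus $a_{-1}=s_{-1}=0$. For $t\ge0$, \eqref{eq:rec} gives
\begin{align}
-2\gamma g_t=(1+\beta)a_t+\theta s_t,\qquad m_t=s_t+\nu(a_t+a_{t-1})=s_t+\nu(s_t-s_{t-1}). \label{eq:as}
\end{align}
For a sequence $z$, write $[z]_K=(\sum_{t=0}^K\norm{z_t}^2)^{1/2}$. The triangle inequality gives
\begin{align}
[d]_K\le3[v]_K,\qquad [m]_K\le3[s]_K. \label{eq:three}
\end{align}

\subsubsection{Useful Lemmas}

The next three lemmas hold on every sample path.

\begin{Lem}\label{lm:energy}
For $0\le K<T$,
\[
\norm{v_{K+1}}^2+\theta[s]_K^2\le4\gamma\Delta+\frac{\gamma L}2\norm{d_{K+1}}^2+\frac{\gamma\rho}3\sum_{t=1}^K\norm{d_t}^3-2\gamma\sum_{t=0}^K\ip{e_t}{m_t}.
\]
\end{Lem}
\begin{proof}
By \eqref{eq:as},
\begin{align*}
-2\gamma\sum_{t=0}^K\ip{g_t}{m_t}
&=\sum_{t=0}^K\Big((1+\beta)\ip{a_t}{s_t}+\theta\norm{s_t}^2\Big)
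+\nu\sum_{t=0}^K\Big((1+\beta)\ip{a_t}{a_t+a_{t-1}}+\theta\ip{s_t}{s_t-s_{t-1}}\Big)\\
&\overset{(a)}{\ge}\norm{v_{K+1}}^2+\theta[s]_K^2.
\end{align*}
In (a), the terms $\ip{a_t}{s_t}=\norm{v_{t+1}}^2-\norm{v_t}^2$ telescope. The second sum is nonnegative because $|\sum_{t\le K}\ip{z_t}{z_{t-1}}|\le[z]_K^2$ whenever $z_{-1}=0$.

Next,
\begin{align*}
\frac12\sum_{t=0}^K\ip{\nabla f(x_t)}{m_t}
&=\frac12\sum_{t=1}^{K}\ip{\nabla f(x_{t-1})+\nabla f(x_t)}{d_t}+\frac12\ip{\nabla f(x_K)}{d_{K+1}}\\
&\overset{(b)}{\ge}f(x_K)-f(x_0)-\frac\rho{12}\sum_{t=1}^K\norm{d_t}^3+\frac12\ip{\nabla f(x_K)}{d_{K+1}}\\
&\overset{(c)}{\ge}-\Delta-\frac L8\norm{d_{K+1}}^2-\frac\rho{12}\sum_{t=1}^K\norm{d_t}^3,
\end{align*}
where (b) is \eqref{eq:trap}, and (c) uses $\inf f\le f(x_K+\frac12d_{K+1})\le f(x_K)+\frac12\ip{\nabla f(x_K)}{d_{K+1}}+\frac L8\norm{d_{K+1}}^2$. Multiply by $-4\gamma$ and use $g_t=\nabla f(x_t)+e_t$.
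\end{proof}

The friction term controls only the sums $s_t=v_t+v_{t+1}$. The next lemma rules out large velocities of alternating sign.

\begin{Lem}\label{lm:vel}
If $\gamma L\le\frac19$, then $[v]_K^2\le3[s]_K^2+3\gamma^2[e]_K^2$ for $0\le K<T$.
\end{Lem}
\begin{proof}
For $t\ge1$, \eqref{eq:rec} gives $2(1+\beta)v_t=s_t+\beta s_{t-1}+\gamma(g_t-g_{t-1})$. Also $\norm{g_t-g_{t-1}}\le L\norm{d_t}+\norm{e_t}+\norm{e_{t-1}}$. By \eqref{eq:three},
\[
2[v]_K\le2[s]_K+3\gamma L[v]_K+2\gamma[e]_K.
\]
Hence $[v]_K\le\frac65([s]_K+\gamma[e]_K)$. Square both sides.
\end{proof}

\begin{Lem}\label{lm:ema}
Let $\hat\xi_t=\theta\sum_{j=0}^t\beta^{t-j}\xi_j$. Then
\[
\frac1T\sum_{t=0}^{T-1}\norm{\nabla f(\hat x_t)}\le\frac{\theta[v]_T}{\gamma\sqrt T}+\frac{9\rho[v]_T^2}{2\theta^2T}+\frac{[b]_{T-1}+[\hat\xi]_{T-1}}{\sqrt T}+\frac{\sqrt{2L\Delta}}{\theta T}.
\]
\end{Lem}
\begin{proof}
By \eqref{eq:ema}, $\hat x_t$ is the mean of the probability measure $\pi_t$ that puts mass $\theta\beta^{t-j}$ on $x_j$ for $0\le j\le t$, and additional mass $\beta^{t+1}$ on $x_0$. Since $v_{t+1}=-\gamma\sum_{j\le t}\beta^{t-j}g_j$,
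\begin{align}
\int\nabla f\,d\pi_t=\beta^{t+1}\nabla f(x_0)-\frac\theta\gamma v_{t+1}-\theta\sum_{j=0}^t\beta^{t-j}b_j-\hat\xi_t. \label{eq:avg}
\end{align}
Let $q_t=\int\norm{x-\hat x_t}^2d\pi_t(x)$ and $r_t=x_t-\hat x_{t-1}$. Then $q_0=0$, $r_0=0$, and for $t\ge1$,
\[
q_t=\beta q_{t-1}+\beta\theta\norm{r_t}^2,\qquad r_t=d_t+\beta r_{t-1}.
\]
Convolution with $(\beta^j)_{j\ge0}$ has norm at most $1/\theta$ on both $\ell_1$ and $\ell_2$. Therefore
\[
\sum_{t<T}q_t\le[r]_{T-1}^2\le\theta^{-2}[d]_{T-1}^2\le9\theta^{-2}[v]_T^2.
\]
By \eqref{eq:jensen}, $\nabla f(\hat x_t)$ differs from \eqref{eq:avg} by at most $\rho q_t/2$. Average over $t$. Use $\norm{\nabla f(x_0)}\le\sqrt{2L\Delta}$ for the first term of \eqref{eq:avg}, the Cauchy--Schwarz inequality for the others, and the convolution bound for the term in $b$.
\end{proof}

\begin{Fact}[Dubins and Savage \cite{DS}]\label{fact:ds}
Let $Y_0,Y_1,\dots$ be real martingale differences with finite conditional variances $V_0,V_1,\dots$. For $\lambda,\mu>0$, the probability that $\sum_{t\le K}Y_t\ge\lambda\sum_{t\le K}V_t+\mu$ for some $K$ is at most $1/(1+\lambda\mu)$.
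\end{Fact}

\subsubsection{Main Proof of Theorem \ref{thm:upper}}

{\bf Step 1: a good event.} Let $z_t=m_t+(1+\nu)\gamma\xi_t$. By \eqref{eq:rec}, $z_t$ is determined by the gradients sampled before time $t$. Each of the following four statements fails with probability at most $\delta/4$:
\begin{gather}
[\xi]_{T-1}^2\le\frac{4T\sigma^2}{N\delta},\qquad
[b]_{T-1}^2\le\frac{4TB^2}{\delta},\qquad
[\hat\xi]_{T-1}^2\le\frac{4T\theta\sigma^2}{N\delta}, \label{eq:markov}\\
-2\gamma\sum_{t=0}^K\ip{\xi_t}{z_t}\le\frac\theta{144}[z]_K^2+\frac{2304\gamma^2\sigma^2}{N\theta\delta}\quad\text{for all }K<T. \label{eq:mart}
\end{gather}
The first three follow from Markov's inequality, using $\E\norm{\hat\xi_t}^2\le\theta^2\sigma^2/(N(1-\beta^2))\le\theta\sigma^2/N$. The last is trivial if $\sigma=0$. Otherwise apply Fact \ref{fact:ds} with $V_t\le4\gamma^2\sigma^2\norm{z_t}^2/N$, $\lambda=\theta N/(576\gamma^2\sigma^2)$ and $\mu=4/(\lambda\delta)$.

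From now on assume that all four hold. By the definition of $\cE$ and $\theta T\ge1$, for all $K<T$,
\[
\gamma^2[\xi]_K^2\le4\gamma\cE,\qquad \frac{\gamma^2}{\theta}[b]_K^2\le4\gamma\cE,\qquad \gamma^2[e]_K^2\le16\gamma\cE,\qquad \frac{\gamma^2\sigma^2}{N\theta\delta}\le\gamma\cE.
\]

\noindent{\bf Step 2: the error terms.} By \eqref{eq:three}, $[z]_K^2\le18[s]_K^2+8\gamma^2[\xi]_K^2$. Hence \eqref{eq:mart} gives
\[
-2\gamma\sum_{t=0}^K\ip{\xi_t}{m_t}\le-2\gamma\sum_{t=0}^K\ip{\xi_t}{z_t}+4\gamma^2[\xi]_K^2\le\frac\theta8[s]_K^2+2324\gamma\cE.
\]
For the bias,
\[
-2\gamma\sum_{t=0}^K\ip{b_t}{m_t}\le6\gamma[b]_K[s]_K\le\frac\theta8[s]_K^2+\frac{72\gamma^2}\theta[b]_K^2\le\frac\theta8[s]_K^2+288\gamma\cE.
\]
Put $A=3000\gamma\cE$ and $M_K=\max_{t\le K}\norm{v_t}$. Then $\norm{d_t}\le3M_t$ and $\sum_{t\le K}\norm{d_t}^3\le27M_K[v]_K^2$. Lemmas \ref{lm:energy} and \ref{lm:vel} now yield
\begin{align}
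\norm{v_{K+1}}^2+\frac{3\theta}4[s]_K^2\le A+\frac12M_{K+1}^2+9\gamma\rho M_K[v]_K^2,\qquad [v]_K^2\le3[s]_K^2+A. \label{eq:key}
\end{align}

\noindent{\bf Step 3: induction.} Choose $c$ in \eqref{eq:cond} so small that $216\gamma\rho\sqrt A\le\theta$. We claim that $M_K^2\le4A$ for all $K\le T$. This holds for $K=0$. If it holds for some $K<T$, then
\[
9\gamma\rho M_K[v]_K^2\le\frac\theta{12}[v]_K^2\le\frac\theta4[s]_K^2+A,
\]
so \eqref{eq:key} gives
\begin{align}
\norm{v_{K+1}}^2+\frac\theta2[s]_K^2\le2A+\frac12M_{K+1}^2. \label{eq:ind}
\end{align}
Either $M_{K+1}=M_K$, or $M_{K+1}=\norm{v_{K+1}}$ and \eqref{eq:ind} gives $M_{K+1}^2\le4A$. This proves the claim.

Taking $K=T-1$ in \eqref{eq:ind} gives $[s]_{T-1}^2\le8A/\theta$. Therefore
\[
[v]_T^2\le3[s]_{T-1}^2+A+\norm{v_T}^2\le29A/\theta.
\]
Insert this and \eqref{eq:markov} into Lemma \ref{lm:ema}. Since $(\theta\sigma^2/N+B^2)/\delta\le\theta\cE/(\gamma T)$, the theorem follows. \qed

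\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pf-lower}

Fix a $C^\infty$ function $\eta:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. We may choose the starting point, since the objective can be translated. We may also rescale:
\begin{align}
\begin{minipage}{0.85\textwidth}
If $f(x)=a\,h(x/r)$ with $a,r>0$, then the iterates of \eqref{eq:class} on $f$ are $r$ times the iterates on $h$ with the weights $(a/r^2)w_{t,s}$, started at $x^{(0)}/r$.
\end{minipage}\label{eq:scale}
\end{align}
We first build a normalized function $h$ for arbitrary nonnegative weights. No constant will depend on the weights.

Let $\tau=\lceil T^{1/5}\rceil$. Define $P_0=1$ and $P_{t+1}=P_t+\sum_{s\le t}w_{t,s}P_s$. These are the iterates on the function $-u^2/2$, and they are nondecreasing. For $k\ge0$, let
\[
\cT_k=\{0\le t\le T:\ 2^k\le P_t<2^{k+1}\}.
\]
We use one coordinate for each $k$ with $\cT_k\ne\emptyset$. Call such a $k$ \emph{slow} if $|\cT_{k+1}|>\tau$, and \emph{fast} otherwise. The sets $\cT_k$ are disjoint, so at most $(T+1)/\tau\le2\tau^4$ indices are slow. Set
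\[
\ell_k=\begin{cases}1,&k\text{ slow},\\ 2\tau^2,&k\text{ fast},\end{cases}\qquad u_{k,t}=\ell_k2^{-k}P_t.
\]
By linearity, $(u_{k,t})_t$ is the trajectory on $-u^2/2$ started at $u_{k,0}$.

For slow $k$, let $\phi_k(u)=-\int_0^{|u|}z\,\eta(z-4)\,dz$. This function is smooth, equals $-u^2/2$ on $[-4,4]$, takes values in $[-13,0]$, and has derivatives of orders two and three bounded by $C$.

\subsubsection{Useful Lemmas}

\begin{Lem}\label{lm:fast}
For each fast $k$ there is a smooth $\phi_k\le0$ with $\phi_k(u)=-u^2/2$ for $u\le3\ell_k$, $|\phi_k''|\le C\tau$ and $|\phi_k'''|\le C$. The iterates $x_t$ of \eqref{eq:class} on $\phi_k$, started at $u_{k,0}$, satisfy
\[
\phi_k(x_t)\ge-\tfrac12u_{k,t}^2\,\mathbf 1\{u_{k,t}\le4\ell_k\},\qquad 0\le t\le T.
\]
\end{Lem}
\begin{proof}
Split $[3\ell_k,4\ell_k]$ into $2\tau$ cells of length $\tau$. If $u_{k,t}$ lies in the interior of a cell, then $t\in\cT_{k+1}$. Since $k$ is fast, at least $\tau$ cells have no point $u_{k,t}$ in their interior. Let $\alpha_1<\dots<\alpha_\tau$ be left endpoints of such empty cells.

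Put $H=32\tau^3$, and let $n$ be the least index with $nH\ge\alpha_n^2/2$. It exists because $\tau H=(4\ell_k)^2/2$. Define
\[
\phi_k(u)=\eta\Big(\frac{u-\alpha_n}\tau\Big)S(u),\qquad
S(u)=-\frac{u^2}2+H\sum_{j<n}\Big(1-\eta\Big(\frac{u-\alpha_j}\tau\Big)\Big).
\]

\emph{Sign.} If exactly $j\ge1$ of the points $\alpha_1,\dots,\alpha_{n-1}$ are below $u$, then $S(u)\le-\alpha_j^2/2+jH<0$ by the minimality of $n$. If none is, then $S(u)=-u^2/2$. Hence $\phi_k\le0$.

\emph{Derivatives.} The cells have disjoint interiors. For $u\le\alpha_n$ this gives $|\phi_k''|\le1+CH/\tau^2$ and $|\phi_k'''|\le CH/\tau^3$. On the cell $[\alpha_n,\alpha_n+\tau]$ we have $u\le8\tau^2$, so
\[
0\ge S(u)\ge-\alpha_n^2/2-8\tau^3+(n-1)H\ge-40\tau^3.
\]
On this cell also $|S'|\le8\tau^2$, $S''=-1$ and $S'''=0$. The product rule gives $|\phi_k''|\le C\tau$ and $|\phi_k'''|\le C$. Beyond this cell, $\phi_k=0$.

\emph{Iterates.} Every point $u_{k,t}\le\alpha_n$ avoids the interiors of the empty cells, so $\phi_k'(u_{k,t})=-u_{k,t}$. By induction, $x_t=u_{k,t}$ up to and including the first time $t_1$ with $u_{k,t_1}>\alpha_n$, or for all $t$ if there is no such time. Before $t_1$ we have $u_{k,t}\le4\ell_k$ and $\phi_k(x_t)\ge-u_{k,t}^2/2$.

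The cell starting at $\alpha_n$ is empty, so $x_{t_1}\ge\alpha_n+\tau$. All earlier gradients are negative, and the gradient vanishes on $[\alpha_n+\tau,\infty)$. Since the weights are nonnegative, the iterates stay in this half-line, where $\phi_k=0$.
\end{proof}

\begin{Lem}\label{lm:sum}
Let $\Phi(x)=\sum_k\phi_k(x_k)$ and $D=70\tau^4$. Start \eqref{eq:class} on $\Phi$ at $(u_{k,0})_k$. Then every iterate $x^{(t)}$ satisfies $\Phi(x^{(t)})\ge-D$, and $x_k^{(t)}\in[\ell_k,2\ell_k]$ for some $k$.
\end{Lem}
\begin{proof}
The coordinates evolve independently. The slow ones contribute at least $-26\tau^4$ to $\Phi$. For fixed $t$, the numbers $u_{k,t}$ with $k$ fast are distinct terms of a geometric sequence of ratio $1/2$. By Lemma \ref{lm:fast}, the fast coordinates contribute at least $-\frac12(8\tau^2)^2\cdot\frac43\ge-43\tau^4$.

For the second claim, take $k$ with $t\in\cT_k$. Then $0<u_{k,s}<2\ell_k$ for all $s\le t$, and $\phi_k$ equals $-u^2/2$ on this range. Hence $x_k^{(t)}=u_{k,t}\in[\ell_k,2\ell_k]$.
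\end{proof}

\subsubsection{Main Proof of Theorem \ref{thm:lower}}

It remains to bound the function from below and to remove stationary points from the span of the gradients. Let $\Gamma(z)=\int_0^z\eta(-s-2)\,ds$. Then $\Gamma(z)=z$ for $z\ge-2$, $\Gamma$ is constant on $(-\infty,-3]$, and $\Gamma\ge-3$. Fix a smooth $\chi\ge0$ that equals $1$ on $[1,2]$ and vanishes outside $(\frac12,3)$. With one extra variable $y\in\R$, define
\begin{gather*}
Q(x)=\sum_k\chi(x_k/\ell_k),\qquad
\psi(x)=1-\eta\Big(-\frac{\Phi(x)}D-1\Big)\big(1-\eta(Q(x))\big),\\
h(x,y)=D\,\Gamma\big(\Phi(x)/D\big)+\psi(x)\sin y.
\end{gather*}
The dimension is at most $T+2$, and unused coordinates may be added. On the hyperplane $y=0$,
\begin{align}
\nabla h(x,0)=\big(\Gamma'(\Phi(x)/D)\nabla\Phi(x),\ \psi(x)\big). \label{eq:grad}
\end{align}

\noindent{\bf The method stays in the hyperplane.} At the iterates of Lemma \ref{lm:sum} we have $\Phi\ge-D$ and $Q\ge1$. Hence $\psi=0$ and $\nabla h=(\nabla\Phi,0)$ there. By induction, the iterates on $h$ started at $(x^{(0)},0)$ are $(x^{(t)},0)$. Every possible output therefore has $y=0$.

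\medskip\noindent{\bf The gradient is large on the hyperplane.} If $\psi(x)=1$, then \eqref{eq:grad} has norm at least $1$. Otherwise $\Phi(x)>-2D$ and $Q(x)>0$. Then $\Gamma'(\Phi(x)/D)=1$, and $x_k\in(\ell_k/2,3\ell_k)$ for some $k$. The $k$-th entry of \eqref{eq:grad} is $-x_k$. In both cases $\norm{\nabla h(x,0)}\ge\frac12$.

\medskip\noindent{\bf Regularity.} Since $\Phi$ is separable, $\norm{\nabla^2\Phi}\le C\tau$ and $\norm{\nabla^3\Phi}\le C$ in operator norm. A function $F$ of constant sign with a $\lambda$-Lipschitz gradient satisfies $\norm{\nabla F}^2\le2\lambda|F|$. Hence $\norm{\nabla\Phi}\le C\tau^{5/2}$ wherever $\Phi\ge-3D$.

Let $\Lambda$ be either $\Gamma$ or $z\mapsto\eta(-z-1)$. Both are constant on $(-\infty,-3]$ and have bounded derivatives. By the chain rule, the first three derivatives of $D\Lambda(\Phi/D)$ are bounded in norm by
\[
C\tau^{5/2},\qquad C\Big(\tau+\frac{\tau^5}D\Big)\le C\tau,\qquad C\Big(1+\frac{\tau^{7/2}}D+\frac{\tau^{15/2}}{D^2}\Big)\le C.
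\]
In particular, the first three derivatives of $\eta(-\Phi/D-1)$ are bounded by $C$.

The function $Q$ is separable and nonnegative, with second and third derivatives bounded by $C$. So $\norm{\nabla Q}\le C$ wherever $Q\le1$, and the first three derivatives of $\eta(Q)$ are bounded by $C$. The same then holds for $\psi(x)\sin y$. Finally, $h(x^{(0)},0)\le0$ and $h\ge-3D-1$. Altogether, for an absolute constant $C_1$,
\[
\norm{\nabla^2h}\le C_1\tau,\qquad\norm{\nabla^3h}\le C_1,\qquad h(x^{(0)},0)-\inf h\le C_1\tau^4.
\]

\noindent{\bf Scaling.} Take $a=\Delta/(C_1\tau^4)$ and $r=(\Delta/(\rho\tau^4))^{1/3}$. Build $h$ for the weights $(a/r^2)w_{t,s}$, and let $f=a\,h(\cdot/r)$. Then $f$ has initial gap at most $\Delta$ and a $\rho$-Lipschitz Hessian. Its gradient is Lipschitz with constant $(\rho^2\Delta/\tau)^{1/3}$, which is at most $L$ by the assumption on $T$. By \eqref{eq:scale}, every possible output has gradient norm at least
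\[
\frac a{2r}=\frac{(\rho\Delta^2)^{1/3}}{2C_1\tau^{8/3}}\ge c\,(\rho\Delta^2)^{1/3}T^{-8/15}.
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:gd}}\label{sec:pf-gd}

We again build a normalized function first. Write $\gamma_t=w_{t,t}$ and $\varepsilon=T^{-1/2}$. Split $\{0,\dots,T\}$ into blocks by cutting between $t$ and $t+1$ whenever $\gamma_t\ge2$. Starting from $x_0=0$, we define the iterates one block at a time.

Consider a block $\{s,\dots,k\}$ whose first iterate $x_s$ is known. For $z\in\R$, run gradient descent from time $s$ to time $k$ on
\[
\phi_z(u)=-\varepsilon(u-x_s)-\tfrac13(u-z)_+^3.
\]
The iterates are nondecreasing and depend continuously on $z$. For $z=x_s-1$ we have $x_k-z\ge1$. For $z=x_s+2T\varepsilon$ we have $x_k-z\le0$, because all learning rates within the block are below $2$. Choose $z$ between these values with $x_k=z+1$.

Then $\phi_z'(x_k)=-(1+\varepsilon)$, so the next block, if there is one, starts at $x_{k+1}\ge x_k+2$. Also $x_k-x_s\le2T\varepsilon+1$. Hence on $[x_s-1,x_k+1]$,
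\[
|\phi_z|\le7,\qquad \varepsilon\le|\phi_z'|\le5,\qquad|\phi_z''|\le4,
\]
and $\phi_z''$ is $2$-Lipschitz. These intervals have disjoint interiors for different blocks.

Multiply each $\phi_z$ by a cutoff that equals $1$ on $[x_s-\frac12,x_k+\frac12]$ and vanishes outside $[x_s-1,x_k+1]$. Let $\Phi$ be the sum of these products. Let $\psi:\R\to[0,1]$ vanish on each $[x_s,x_k]$ and equal $1$ outside all the intervals $[x_s-\frac12,x_k+\frac12]$. The cutoffs and $\psi$ can be built from $\eta$ with their first three derivatives bounded by $C$. Put
\[
h(x,y)=\Phi(x)+\psi(x)\sin y.
\]
Its initial gap and the Lipschitz constants of its gradient and Hessian are at most an absolute constant $C_2$.

Since $\nabla h(x,0)=(\Phi'(x),\psi(x))$, the iterates on $h$ are $(x_t,0)$ and every possible output has $y=0$. For every $x$, either $|\Phi'(x)|\ge\varepsilon$ or $\psi(x)=1$. Thus $\norm{\nabla h(x,0)}\ge\varepsilon$. Apply \eqref{eq:scale} with $a=\Delta/C_2$ and $r=\max\{\sqrt{\Delta/L},(\Delta/\rho)^{1/3}\}$. The resulting $f$ satisfies Assumption \ref{ass}, and every possible output has gradient norm at least $a\varepsilon/r$. \qed

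\subsection{Proof of Corollary \ref{cor:exact}}\label{sec:pf-exact}

For the upper bound, apply Corollary \ref{cor:rate} with $I=1$ and accuracy $\epsilon/(10C)$. The middle term of $T_\epsilon$ is at most the first once $\epsilon\le\Delta^2\rho^3/L^4$.

For the first term of the lower bound, let $T_0=\lfloor cJ_\epsilon^{5/4}\rfloor$ with $c$ small. For small $\epsilon$, Theorem \ref{thm:lower} applies to $T_0$ and gives a gradient norm above $\epsilon$. A method with fewer than $T_0$ iterations can be padded with zero weights. Hence $T^*(\epsilon)>T_0$.

The second term is due to \cite{ACDFSS}. We recall the argument for $\sigma>0$. By \cite{CDHS,ACDFSW}, there is an absolute constant $C_3$ such that for every $K\ge1$ there is a function $h_K:\R^K\to\R$ with the following properties.
\begin{itemize}
\item $h_K(0)-\inf h_K\le12K$, $\norm{\nabla h_K}_\infty\le23$, and the gradient and Hessian are $C_3$-Lipschitz.
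\item If $x$ is supported on the first $j$ coordinates, then $\nabla h_K(x)$ is supported on the first $j+1$.
\item If $x_K=0$, then $\norm{\nabla h_K(x)}>1$.
\end{itemize}
Take $r=\sqrt{C_3\epsilon/\rho}$, $K=\lfloor\Delta/(12\epsilon r)\rfloor$, $x^{(0)}=0$ and $f_i=f=\epsilon r\,h_K(\cdot/r)$. For small $\epsilon$, we have $K\ge cJ_\epsilon$, and $f$ satisfies the first and third parts of Assumption \ref{ass}.

Let $q=\min\{1,529\epsilon^2/\sigma^2\}$. At a point whose last nonzero coordinate is $j$, with $j=0$ at the origin, the oracle returns the gradient with its coordinate $j+1$ multiplied by $\zeta/q$. Here $\zeta$ is a fresh Bernoulli variable with mean $q$. This oracle is unbiased and has variance at most $\sigma^2$.

A call can reveal at most one new coordinate, and only when $\zeta=1$. If $NTq\le K/2$, then by Markov's inequality every possible output has $x_K=0$ with probability at least $1/2$. No such point is $\epsilon$-stationary. Hence $NT^*(\epsilon)>K/(2q)\ge cJ_\epsilon\sigma^2/\epsilon^2$. \qed

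\end{document}
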